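\documentclass[reqno,11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}
\newcommand{\sa}{\mathsf{a}}
\renewcommand{\ss}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}

\begin{document}
\title{On the random sign Lindley recursion with general service and interarrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $W\eqd\max\{0,B-A+YW\}$, where $\p[Y=1]=p=1-\p[Y=-1]$. Boxma and Vlasiou solved it for phase-type $B$ and in the M/D case. For arbitrary $A$ and $B$ we show that $W$ is the sum of the maximum of a killed random walk and an independent waiting time in an alternating service model. This gives the transform of $W$ in general. Under a mild regularity condition it is a Spitzer factor times a ratio of two Fredholm determinants. We then prove that a formula of Pollaczek--Khinchine type exists precisely for $p=1$ and $p=1/2$. For $p=1/2$, $W$ is the absolute difference of two independent copies of the random walk maximum. For every other $p<1$, exponential $A$ and gamma distributed $B$ with shape $\nu$, the transform can be written in terms of quadratures, algebraic operations and Cauchy integrals if and only if $2\nu$ is an integer.
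\end{abstract}

\section{Introduction}\label{s:intro}
The waiting times in a single server queue with interarrival times $A_n$ and service times $B_n$ obey Lindley's recursion $W_{n+1}=\max\{0,B_n-A_n+W_n\}$ \cite{lindley}. Its steady-state solution is known without distributional assumptions. Spitzer's identity \cite{spitzer} gives the transform in general, and for Poisson arrivals one has the Pollaczek--Khinchine formula. We ask what becomes of these two results for the recursion
\begin{equation}\label{eq:rec}
W_{n+1}=\max\{0,B_n-A_n+Y_nW_n\},\qquad \p[Y_n=1]=p,\quad \p[Y_n=-1]=q=1-p.
\end{equation}
Here $\{A_n\}$, $\{B_n\}$ and $\{Y_n\}$ are independent i.i.d.\ sequences, and $A_n,B_n\geqslant0$. For $p=0$, \eqref{eq:rec} describes a server who alternates between two stations \cite{vlasiou,VA}. For $0<p<1$ it is an instance of Whitt's model \cite{whitt}, in which the nominal times $A_n$ and $B_n$ are adjusted by random multiples of $W_n$.

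Boxma and Vlasiou \cite{BV} found the limiting distribution in two cases. If $B$ is a mixture of Erlang distributions, they obtain it up to the solution of a linear system. If $A$ is exponential and $B$ deterministic, they obtain it up to the mass at zero, which has to be computed from an infinite sum. They left the M/G case open. Already for $p=0$ it leads to a generalised Wiener--Hopf equation, which Vlasiou \cite{vlasiou} solved for a special class of service times. Vlasiou and Palmowski \cite{VP} regarded the general problem as apparently intractable and derived tail asymptotics instead. Later exact work has enlarged the class of multipliers $Y$, see Boxma {\em et al.}~\cite{BLMP} and Huang \cite{huang}, or has added Markov modulation, see Dimitriou \cite{dimitriou}. As far as we know, these extensions all require the upward jump that accompanies a negative multiplier to have a rational transform.

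In this paper we remove the assumptions on $A$ and $B$. Theorem~\ref{th:dec} reduces every $p<1$ to $p=0$ and gives the transform of $W$ for arbitrary distributions. Theorem~\ref{th:det} sums the resulting series into a ratio of Fredholm determinants, under a condition that covers, for example, the M/G case with $\e[B]<\infty$. One would prefer a finite formula, like that of Pollaczek and Khinchine. Theorem~\ref{th:half} provides one for $p=1/2$ and all distributions. Theorem~\ref{th:gamma} shows that for $p\notin\{1/2,1\}$ there is none, even if any finite number of scalar Wiener--Hopf factorisations is allowed, and it determines exactly for which gamma distributions a closed form exists.

The plan is as follows. Section~\ref{s:stab} deals with stability and Section~\ref{s:GG} with general $A$ and $B$. In Section~\ref{s:MG} we specialise to exponential $A$, and also obtain an elementary expression for the mass at zero in the M/D case. Section~\ref{s:gamma} settles the existence of closed forms. The values $p=0$ and $p=1$ are discussed at the end of Sections~\ref{s:GG} and~\ref{s:gamma}.

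We write $X=B-A$, $x^+=\max\{0,x\}$ and $\pi_0=\p[W=0]$. The Laplace--Stieltjes transforms (LSTs) of $A$, $B$ and $W$ are $\alpha$, $\beta$ and $\omega$, and $\chi(s)=\alpha(-s)\beta(s)$ for $\re s=0$. Random variables that occur together on one side of an equality in distribution are independent, unless they are defined from the same random walk.

\section{Stability}\label{s:stab}
Unless stated otherwise we assume that $p<1$, and, if $p=0$, that $\p[X\leqslant0]>0$. No moments are needed.

If $p>0$, the event $\{Y_0=1,\,Y_1=-1,\,X_1\leqslant X_0\}$ has probability at least $pq/2$, and it forces $W_2=0$ whatever $W_0$ is. If $p=0$, the event $\{X_0\leqslant0\}$ forces $W_1=0$. So Doeblin's condition holds, and $W_n$ converges in total variation to the unique solution of
\begin{equation}\label{eq:main}
W\eqd(X+YW)^+.
\end{equation}
For more general stability results see \cite{whitt}.

\section{The GI/G case}\label{s:GG}
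\subsection{A decomposition}
Let $S_0=0$ and $S_n=X_1+\dots+X_n$, and let $N$ be independent of this walk, with $\p[N=n]=qp^n$ for $n\geqslant0$. Put
$$
M=\max_{0\leqslant k\leqslant N}S_k,\qquad J=M-S_N.
$$
By Spitzer's identity \cite{spitzer}, $M$ and $J$ are independent, with respective LSTs
\begin{equation}\label{eq:spitzer}
m(s)=\exp\Bigl(-\sum_{n\geqslant1}\frac{p^n}{n}\e\bigl[1-\ee^{-sS_n^+}\bigr]\Bigr),\qquad
\psi(s)=\exp\Bigl(-\sum_{n\geqslant1}\frac{p^n}{n}\e\bigl[1-\ee^{-s(-S_n)^+}\bigr]\Bigr).
\end{equation}
In particular, $m(s)\psi(-s)=q/(1-p\chi(s))$ for $\re s=0$.

Let $\mathsf L$ and $\mathsf R$ be the transition kernels of $w\mapsto(X+w)^+$ and $w\mapsto(X-w)^+$, and let $\pi$ be the law of $W$. Then $\pi=q\pi\mathsf R+p\pi\mathsf L$, and iteration gives $\pi=\sum_{n\geqslant0}qp^n\pi\mathsf R\mathsf L^n$. After $n$ steps from $w\geqslant 0$, Lindley's recursion is distributed as $\max\{S_0,\dots,S_n,w+S_n\}$. Hence
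\begin{equation}\label{eq:lastflip}
W\eqd\max\{M,\,S_N+(X-W)^+\}=M+\bigl((X-W)^+-J\bigr)^+=M+(X-W-J)^+.
\end{equation}
The term $V=(X-W-J)^+$ is independent of $M$, because $J$ is. Substituting $W\eqd M+V$ in the definition of $V$, we find
\begin{equation}\label{eq:V}
V\eqd(Z-V)^+,\qquad\text{where } Z\eqd X-M-J.
\end{equation}

The number $\theta=\p[Z>0]$ is less than one. For $p=0$ this was assumed, and for $p>0$ it follows from $\p[M\geqslant X]\geqslant p/2$. By Section~\ref{s:stab}, \eqref{eq:V} therefore has a unique solution. Let $Z_1,Z_2,\dots$ be i.i.d.\ copies of $Z$ and put $T_n=Z_n-Z_{n-1}+\dots+(-1)^{n-1}Z_1$. Started at zero, the chain associated with \eqref{eq:V} equals $T_n$ until it returns to zero. By the cycle formula for regenerative processes, $\e[\ee^{-sV}]=u(s)/u(0)$ and $\p[V=0]=1/u(0)$, where
\begin{equation}\label{eq:u}
u(s)=1+\sum_{n\geqslant1}\e\bigl[\ee^{-sT_n};\,T_1>0,\dots,T_n>0\bigr].
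\end{equation}
The $n$-th term is at most $\theta^n$ in modulus, since $T_1,\dots,T_n>0$ implies $Z_1,\dots,Z_n>0$. We have proved the following.

\begin{theorem}\label{th:dec}
Let $A$ and $B$ be arbitrary. Then $W\eqd M+V$, where $V$ is the unique solution of the alternating service equation \eqref{eq:V}. For $\re s\geqslant0$ we have $\omega(s)=m(s)u(s)/u(0)$, with $m$ and $u$ given by \eqref{eq:spitzer} and \eqref{eq:u}.
\end{theorem}

\begin{remark}
Looking back to the last negative multiplier, which gives the first equality in \eqref{eq:lastflip}, is the idea of \cite[Lemma 1]{VP}, where it is used to obtain bounds. The exact decomposition comes from combining it with the independence of $M$ and $J$. A related decomposition, with multipliers in $[0,1]$, appears for reflected L\'evy processes with collapse in Boxma {\em et al.}~\cite{BKP}.
\end{remark}

\subsection{Summation of the series}
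Let $\mathcal B$ be the space of functions $k$ on $(0,\infty)$ with finite norm $\int_0^\infty|k|\dd x+(\int_0^\infty x|k|^2\dd x)^{1/2}$. For $k\in\mathcal B$, let $H_k$ be the integral operator on $(0,\infty)$ with kernel $k(x+y)$. Its norm on $L^1$ and on $L^2$ is at most $\int|k|$. It is a Hilbert--Schmidt operator, with squared Hilbert--Schmidt norm $\int x|k|^2\dd x$. Its Fredholm determinant is
$$
\Delta[k]=1+\sum_{n\geqslant1}\frac1{n!}\int_{(0,\infty)^n}\det\bigl[k(x_i+x_j)\bigr]_{i,j=1}^n\dd x_1\cdots\mathrm{d}x_n .
$$
Separating the fixed points of the permutations in each determinant shows that $\Delta[k]=\exp(\frac12\int k)\det_2(I+H_k)$, where $\det_2$ is the Hilbert--Carleman determinant. The latter is continuous in the Hilbert--Schmidt norm and vanishes only if $I+H_k$ is not invertible \cite[Chapter 9]{simon}. So the series converges, $\Delta$ is continuous on $\mathcal B$, and $\Delta[k]\neq0$ if $\int|k|<1$.

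Suppose now that $Z$ has a density $f\in\mathcal B$ on $(0,\infty)$. On the event in \eqref{eq:u}, $T_n$ has density $H_f^{n-1}f$, so
\begin{equation}\label{eq:uH}
u(s)=1+\int_0^\infty\ee^{-sx}\bigl[(I-H_f)^{-1}f\bigr](x)\dd x .
\end{equation}
For $\re s>0$ or $s=0$, define
\begin{equation}\label{eq:fs}
f_s(x)=f(x)-2s\int_0^\infty\ee^{-sy}f(x+y)\dd y .
\end{equation}
We claim that for every $f\in\mathcal B$ with $\int|f|<1$, positive or not, the function \eqref{eq:uH} satisfies
\begin{equation}\label{eq:key}
\Delta[-f]\,u(s)=\Delta[f_s].
\end{equation}

Translations to the left are contractions of $\mathcal B$, so $f\mapsto f_s$ is bounded and both sides of \eqref{eq:key} are continuous in $f$. Finite sums $f(x)=\sum_ic_i\ee^{-\mu_ix}$ with distinct $\mu_i>0$ are dense in $\mathcal B$. Indeed, if $k$ is continuous with compact support, Weierstrass' theorem gives a polynomial $P$ with $|k(x)-\ee^{-x}P(\ee^{-x})|\leqslant\varepsilon\ee^{-x}$. It therefore suffices to treat such sums.

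On the span of the functions $\ee^{-\mu_ix}$, the operator $H_f$ has the matrix $C=[c_i/(\mu_i+\mu_j)]$, and $\Delta[\pm f]=\det(I\pm C)$. With $d_j=1/(\mu_j+s)$ we have $u(s)=1+d^{\top}(I-C)^{-1}c$. Thus $\Delta[-f]u(s)=\det(I-C+cd^{\top})$. The $(i,j)$ entry of $cd^{\top}-C$ is
$$
\frac{c_i}{\mu_j+s}-\frac{c_i}{\mu_i+\mu_j}=\frac{c_i}{\mu_i+\mu_j}\cdot\frac{\mu_i-s}{\mu_j+s}.
$$
Conjugation by a diagonal matrix replaces $\mu_j+s$ by $\mu_i+s$, so
\begin{equation}\label{eq:finite}
\Delta[-f]\,u(s)=\det\Bigl(I+\Bigl[\frac{\mu_i-s}{\mu_i+s}\cdot\frac{c_i}{\mu_i+\mu_j}\Bigr]\Bigr).
\end{equation}
Since $f_s(x)=\sum_ic_i\frac{\mu_i-s}{\mu_i+s}\ee^{-\mu_ix}$, the right-hand side is $\Delta[f_s]$. This proves \eqref{eq:key}.

The assumption $f\in\mathcal B$ is mild. If $B$ has a density $f_B\in\mathcal B$, then $f(x)=\e[f_B(x+A+M+J)]$ is in $\mathcal B$ by Minkowski's inequality. If $A$ has a density bounded by a constant $c$, then $f\leqslant c$ and $\int xf^2\dd x\leqslant c\,\e[B]$. Using \eqref{eq:key} at $s$ and at $0$, we arrive at the following result.

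\begin{theorem}\label{th:det}
Suppose that $Z$ has a density $f$ on $(0,\infty)$ with $\int_0^\infty xf(x)^2\dd x<\infty$. This holds for every $A$ if $B$ has a density with $\int_0^\infty xf_B(x)^2\dd x<\infty$, and for every $B$ with finite mean if $A$ has a bounded density. Then, for $\re s>0$ and with $f_s$ as in \eqref{eq:fs},
$$
\omega(s)=m(s)\,\frac{\Delta[f_s]}{\Delta[f]},\qquad \pi_0=\p[M=0]\,\frac{\Delta[-f]}{\Delta[f]}.
$$
\end{theorem}

\begin{remark}
Let $B$ be a mixture of Erlang distributions with rate $\mu$ and at most $\ell$ phases, as in \cite[Theorem 2]{BV}. Then $f$ and $f_s$ are $\ee^{-\mu x}$ times polynomials of degree less than $\ell$, so the Fredholm series stop at $n=\ell$. No unknown constants remain, and multiple roots need no separate treatment.
\end{remark}

\begin{remark}
Equation \eqref{eq:V} is a probabilistic form of the Marchenko equation, and determinant identities like \eqref{eq:key} are familiar in inverse scattering; see Dyson \cite{dyson}, and Ferrari and Spohn \cite{FS} for a counterpart of the case $s=0$. The expansion in the next corollary has the form of Hirota's multi-soliton formula \cite{hirota}.
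\end{remark}

For completely monotone service times the determinants can be written out. This class contains the Pareto (Lomax) distributions, and the Weibull and gamma distributions with shape at most one.

\begin{corollary}\label{cor:cm}
Let $A$ be arbitrary and $\p[B>x]=\int\ee^{-\mu x}\kappa(\mathrm d\mu)$ for a probability measure $\kappa$ on $(0,\infty)$. Put $\varrho(\mathrm d\mu)=\alpha(\mu)m(\mu)\psi(\mu)\kappa(\mathrm d\mu)$. Then $\omega(s)=m(s)D(s)/D(0)$ for $\re s>0$, where
$$
D(s)=1+\sum_{n\geqslant1}\frac1{2^nn!}\int\prod_{i=1}^n\frac{\mu_i-s}{\mu_i+s}\prod_{i<j}\Bigl(\frac{\mu_i-\mu_j}{\mu_i+\mu_j}\Bigr)^2\varrho(\mathrm d\mu_1)\cdots\varrho(\mathrm d\mu_n).
$$
The $n$-th term has modulus at most $1/(2^nn!)$, whatever $p$, $A$ and $\kappa$ are, and $D(0)\geqslant1$.
\end{corollary}

\begin{proof}
We have $f(x)=\int\mu\ee^{-\mu x}\varrho(\mathrm d\mu)$, and $\varrho$ has mass $\theta<1$. The integrands in $D$ are continuous and bounded by one, which gives the bound on the terms. If $\varrho$ has finite support, expand \eqref{eq:finite} in principal minors and use Cauchy's formula
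$$
\det\Bigl[\frac1{\mu_i+\mu_j}\Bigr]=\prod_i\frac1{2\mu_i}\prod_{i<j}\Bigl(\frac{\mu_i-\mu_j}{\mu_i+\mu_j}\Bigr)^2 .
$$
This gives $u(s)/u(0)=D(s)/D(0)$. In general, approximate $\varrho$ weakly by finitely supported measures of mass $\theta$. The densities converge pointwise, hence in $L^1$ by Scheff\'e's lemma, so \eqref{eq:uH} converges. The series $D$ converges termwise and dominatedly.
\end{proof}

\subsection*{The case $p=1/2$}
Conditioning on whether $N=0$ shows that $\p[M>t]=p\,\p[X+M>t]$ for $t\geqslant0$. Let $M'$ be an independent copy of $M$ and put $U=M-M'$. Taking $t=x+M'$ gives $\p[U>x]=p\,\p[X+U>x]$ for $x\geqslant0$. Now let $p=1/2$. Since $U$ is symmetric, $Y|U|\eqd U$, and therefore
$$
\p[|U|>x]=2\,\p[U>x]=\p[X+U>x]=\p[X+Y|U|>x],\qquad x\geqslant0 .
$$
So $|U|$ solves \eqref{eq:main}. As $U$ has characteristic function $|m(\ii t)|^2$, we obtain the following.

\begin{theorem}\label{th:half}
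Let $p=1/2$, and let $A$ and $B$ be arbitrary. Then $W\eqd|M-M'|$, and for $\re s>0$,
\begin{equation}\label{eq:half}
\omega(s)=\frac1\pi\int_{-\infty}^\infty\frac{s}{s^2+t^2}\,|m(\ii t)|^2\dd t .
\end{equation}
\end{theorem}

Analytically, $p=1/2$ is the value for which \eqref{eq:main} involves a Wiener--Hopf and a Hankel operator with the same symbol. Such sums are known to reduce to a scalar factorisation; see Basor and Ehrhardt \cite{BE}.

\subsection*{The cases $p=0$ and $p=1$}
For $p=0$ we have $M=J=0$ and $Z=X$, so Theorem~\ref{th:det} solves the alternating service model itself. If $B$ is exponential with rate $\mu$, it gives $\pi_0=(2-\alpha(\mu))/(2+\alpha(\mu))$, the known value \cite[Example 1]{BLMP}.

If $\e[X]<0$ and $p\uparrow1$, then $J\geqslant-S_N\to\infty$ in probability. Hence $\p[V>0]\leqslant\theta\to0$, and Theorem~\ref{th:dec} turns into Spitzer's formula for the GI/G/1 queue.

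\section{The M/G case}\label{s:MG}
\subsection{General nominal service times}
Let $A$ be exponential with rate $\lambda$. By Rouch\'e's theorem, $\lambda-s-p\lambda\beta(s)$ has exactly one zero $\delta$ in $\re s\geqslant0$, and $\delta\in(0,\lambda]$. For $\re s=0$,
$$
m(s)\psi(-s)=\frac{q\lambda(\delta-s)}{\delta\,(\lambda-s-p\lambda\beta(s))}\cdot\frac{\delta(\lambda-s)}{\lambda(\delta-s)} .
$$
The first factor on each side is analytic, bounded and bounded away from zero in the right half-plane. The second factors have these properties in the left half-plane, and all four equal one at $s=0$. By Liouville's theorem the factors agree, so
\begin{equation}\label{eq:mMG}
m(s)=\frac{q\lambda(\delta-s)}{\delta\,(\lambda-s-p\lambda\beta(s))},\qquad \alpha(s)\psi(s)=\frac{\delta}{\delta+s},\qquad \p[M=0]=\frac{q\lambda}{\delta}.
\end{equation}
Consequently, for $\re s=0$,
\begin{equation}\label{eq:ZMG}
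\e[\ee^{-sZ}]=\frac{q\lambda\,(\delta+s)\,\beta(s)}{(\delta-s)\,(\lambda+s-p\lambda\beta(-s))}.
\end{equation}
For $p=1/2$ we have $m(z)m(-z)=(\lambda/2\delta)^2+O(1/|z|)$ on the imaginary axis. We subtract this constant in \eqref{eq:half} and use the evenness of $m(z)m(-z)$. This yields the second part of the next corollary.

\begin{corollary}\label{cor:MG}
In the M/G case, Theorem~\ref{th:dec} holds with $m$ and $Z$ given by \eqref{eq:mMG} and \eqref{eq:ZMG}, and so does Theorem~\ref{th:det} if $\e[B]<\infty$. If $p=1/2$, then for every $B$ we have $\pi_0=(\lambda/2\delta)^2$ and
\begin{equation}\label{eq:PK}
\omega(s)=\pi_0+\frac1{\pi\ii}\int_{-\ii\infty}^{\ii\infty}\frac{m(z)m(-z)-\pi_0}{s-z}\dd z,\qquad\re s>0 .
\end{equation}
\end{corollary}

\subsection{Deterministic nominal service times}
Let $B=b>0$ and $0<p<1$. The root $\delta$ provides a boundary condition that replaces the infinite normalising sum in \cite[Theorem 3]{BV}. Write $\bar F(x)=\p[W>x]$. By \eqref{eq:main},
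$$
\bar F(x)=\int_x^\infty\lambda\ee^{-\lambda(y-x)}\,\p[b+YW>y]\dd y,\qquad x\geqslant0 .
$$
So $\bar F$ is continuous, and differentiation gives the two equations found in \cite{BV}:
\begin{align}
\bar F'(x)&=\lambda\bar F(x)-\lambda+q\lambda\bar F(b-x),&&0<x<b,\label{eq:in}\\
\bar F'(x)&=\lambda\bar F(x)-p\lambda\bar F(x-b),&&x>b.\label{eq:out}
\end{align}
For $x\geqslant b$ put $R(x)=\bar F(x)-p\lambda\int_0^b\ee^{-\delta y}\bar F(x-b+y)\dd y$. From \eqref{eq:out} and $p\lambda\ee^{-\delta b}=\lambda-\delta$ we get $R'=\delta R$. As $R$ is bounded and $\delta>0$, it follows that $R=0$.

The constant $1/(2-p)$ solves \eqref{eq:in}. The even and odd parts about $b/2$ of a solution of the homogeneous equation satisfy $g_{\rm e}'=\lambda p\,g_{\rm o}$ and $g_{\rm o}'=\lambda(2-p)g_{\rm e}$, with $g_{\rm o}(b/2)=0$. So every such solution is a multiple of
$$
g(x)=\sqrt p\,\cosh\bigl(r(x-b/2)\bigr)+\sqrt{2-p}\,\sinh\bigl(r(x-b/2)\bigr),\qquad r=\lambda\sqrt{p(2-p)}.
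$$
Put $L=g(b)-p\lambda\int_0^b\ee^{-\delta y}g(y)\dd y$. The function $g$ is increasing, $g(b)>0$, and $p\lambda\int_0^b\ee^{-\delta y}\dd y=1-q\lambda/\delta$. Hence $L\geqslant g(b)q\lambda/\delta>0$, and the condition $R(b)=0$ determines the multiple.

\begin{theorem}\label{th:MD}
In the M/D case with $0<p<1$,
$$
\pi_0=\frac{q}{2-p}\Bigl(1+\frac{\lambda g(0)}{\delta L}\Bigr),\qquad
\bar F(x)=\frac1{2-p}\Bigl(1-\frac{q\lambda\,g(x)}{\delta L}\Bigr)\quad\text{for }0\leqslant x\leqslant b .
$$
For $x\geqslant b$, $\bar F$ satisfies the renewal equation $\bar F(x)=p\lambda\int_0^b\ee^{-\delta y}\bar F(x-b+y)\dd y$, whose kernel is positive.
\end{theorem}

\section{The M/Gamma case}\label{s:gamma}
We now ask whether a finite formula like \eqref{eq:PK} exists for other values of $p$. Throughout this section $A$ is exponential with rate $\lambda$, and $\beta(s)=(1+s/\mu)^{-\nu}$ with $\mu,\nu>0$.

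\subsection{Closed forms}
We consider meromorphic functions, each defined on some domain in $\C$. Let $\mathcal C$ be the smallest class of such functions that contains the rational functions and the exponential function, and is closed under the following operations:
\begin{enumerate}
\item[(C1)] restriction and meromorphic continuation;
\item[(C2)] arithmetic operations and differentiation;
\item[(C3)] taking a primitive;
\item[(C4)] taking a root of a non-zero polynomial with coefficients in $\mathcal C$;
\item[(C5)] composition;
\item[(C6)] passing from $g$ to $\int_\Gamma g(z)(z-s)^{-1}\dd z$, where $\Gamma$ is an open segment, an open half-line or a line, $g$ is analytic on a neighbourhood of $\Gamma$, and the integral converges absolutely.
\end{enumerate}
We say that the members of $\mathcal C$ have a {\em closed form}. All complex constants are allowed, in particular $\delta$ and $\pi_0$. The class contains logarithms and powers, hence $\beta$, and it is closed under $s\mapsto-s$. Because of (C6), it allows the additive and multiplicative splittings of the scalar Wiener--Hopf method, repeated any finite number of times.

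A group {\em satisfies a law} if some non-trivial reduced word $w$ equals the identity whenever group elements are substituted for its letters. This property passes to subgroups and quotients. It also passes to extensions: substitute copies of the law of the quotient, in disjoint sets of letters, into the law of the normal subgroup. A group that contains a free group of rank two, such as $\mathrm{SL}_2(\mathbb Z)$, satisfies no law.

Call $g$ {\em tame} if there is a countable set $\Sigma\subset\C$ with two properties. First, $g$ can be continued meromorphically along every path in $\C\setminus\Sigma$ that starts in its domain. Second, the group by which the loops in $\C\setminus\Sigma$ permute the branches of $g$ at a base point satisfies a law. The next lemma is a variant of a theorem of Khovanskii \cite[Theorem 11]{khov}, which treats (C1)--(C5). We give a proof because we also need (C6).

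\begin{lemma}\label{lem:tame}
Every function in $\mathcal C$ is tame.
\end{lemma}

\begin{proof}
Functions meromorphic on $\C$ are tame. Every path can be approximated by paths that avoid a given countable set. So the base point is immaterial, $\Sigma$ may be enlarged, and (C1) preserves tameness. The Riemann surface of a non-constant function is second countable. Hence the points at which some branch takes a value in a given countable subset of $\C\cup\{\infty\}$ form a countable set, which may be added to $\Sigma$.

Let $g$ be obtained from tame functions $g_1,\dots,g_k$ by one operation. Let $\Pi$ be the fundamental group of $\C\setminus\Sigma$, and let $\Pi_0$ be the normal subgroup that fixes all branches of all $g_i$. Then $\Pi/\Pi_0$ satisfies a law. It suffices to show that, after enlarging $\Sigma$, the function $g$ can be continued along all paths, and that $\Pi_0$ acts on its branches through a group that satisfies a law.

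For (C2) the action is trivial. For (C3), add the poles of the branches of $g_1$ to $\Sigma$. Then $\Pi_0$ adds to each branch of $g$ a constant that depends only on the loop and on the derivative of that branch, so the action is abelian. For (C4), we may use (C2) to make the polynomial monic and square-free, say of degree $n$. Add to $\Sigma$ the poles of the branches of its coefficients and the zeros of the branches of its discriminant. Then $\Pi_0$ permutes the roots of each continued polynomial, so $\sigma^{n!}$ acts trivially for every $\sigma\in\Pi_0$.

For (C5), let $g=g_1\circ g_2$ with $g_2$ non-constant, and define $\Pi_0$ by means of $g_2$ alone. Add to $\Sigma$ the points at which a branch of $g_2$ is infinite or lies in the exceptional set of $g_1$. Then $g$ can be continued along all paths, and each branch has the form $\hat g_1\circ\hat g_2$ for branches $\hat g_1$ and $\hat g_2$. Continuing $\hat g_2$ maps the loops of $\Pi_0$ to loops that avoid the exceptional set of $g_1$, and this map respects concatenation. So the law for $g_1$ holds for the action of $\Pi_0$.

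For (C6), let $C_1$ and $C_2$ denote the integral of $g_1$ on the two sides of the line containing $\Gamma$. Add the endpoints of $\Gamma$ to $\Sigma$. By a local deformation of the contour, $C_1$ and $C_2$ extend to a disc around any other point of the line, and there $C_1-C_2$ is $0$ or $\pm2\pi\ii g_1$. A path can be cut into finitely many pieces, each lying in one of the two open half-planes or in such a disc. By induction on the pieces, $g$ can be continued along the path. Moreover, at a base point on the side of $C_1$, every branch is $C_1$ plus $2\pi\ii$ times an integer combination of branches of $g_1$. So $\Pi_0$ acts by adding $\Pi_0$-invariant germs, and the action is abelian.
\end{proof}

\subsection{Continuation of the transform}
Write
$$
x(s)=\chi(s)=\frac{\lambda}{\lambda-s}\Bigl(1+\frac s\mu\Bigr)^{-\nu},\qquad y(s)=x(-s),\qquad\tilde\omega(s)=\omega(-s).
$$
Equation \eqref{eq:main} gives, for $\re s=0$,
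\begin{equation}\label{eq:WH}
(1-px)\,\omega-qx\,\tilde\omega=h,\qquad h(s)=\e\bigl[1-\ee^{-s(X+YW)};\,X+YW<0\bigr].
\end{equation}
The functions $h$ and $\tilde\omega$ are analytic for $\re s<0$, and bounded and continuous for $\re s\leqslant0$. Also $|px|<1$ on the imaginary axis. By Morera's theorem, the formula
\begin{equation}\label{eq:cont}
\omega=\frac{qx\,\tilde\omega+h}{1-px}
\end{equation}
continues $\omega$ meromorphically to $\C\setminus(-\infty,-\mu]$. The continued function is bounded for large $|s|$, because $x\to0$. It follows that $y$, $\tilde\omega$ and, by \eqref{eq:WH}, $h$ are meromorphic on the half-plane $\re s<\mu$.

Let $\mathcal F=\C(x,y,\omega,\tilde\omega)$, a field of meromorphic functions on the strip $|\re s|<\mu$. By \eqref{eq:cont} it is also generated by $x,y,\tilde\omega,h$. So its elements can be continued along all paths in $\{\re s<\mu\}\setminus\{-\mu\}$. A turn around $-\mu$ induces an automorphism $\sa$ of $\mathcal F$ that fixes $y,\tilde\omega,h$ and multiplies $x$ by $\zeta=\ee^{-2\pi\ii\nu}$. Symmetrically, a turn around $\mu$ induces an automorphism $\ss$ that fixes $x,\omega,h(-s)$ and multiplies $y$ by $\zeta$. Cutting a path at points of the strip, we see that the elements of $\mathcal F$ can be continued along every path in $\C\setminus\{\pm\mu\}$, and that all their branches lie in $\mathcal F$.

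Put $\Omega=(\omega,\tilde\omega)^{\top}$ and
$$
E_1=\begin{pmatrix}p&q\\0&0\end{pmatrix},\qquad E_2=\begin{pmatrix}0&0\\q&p\end{pmatrix},\qquad
t_k=\frac{(\zeta^k-1)x}{1-p\zeta^kx},\qquad\tau=\frac{(\zeta-1)y}{1-p\zeta y}.
$$
Applying $\sa^k$ to \eqref{eq:WH}, and $\ss$ to its reflection, we find
\begin{equation}\label{eq:PQ}
\sa^k\Omega=P_k\Omega,\qquad\ss\,\Omega=Q\Omega,\qquad\text{where }P_k=I+t_kE_1,\quad Q=I+\tau E_2 .
\end{equation}
Since $\sa$ fixes $Q$ and $\ss$ fixes $P_k$, we have $\sa^k\ss\,\Omega=QP_k\Omega$ and $\ss\sa^k\Omega=P_kQ\Omega$. The commutator $\cc_k=\sa^k\ss(\ss\sa^k)^{-1}$ fixes $x$ and $y$, and it maps $P_kQ\Omega$ to $QP_k\Omega$. Therefore
\begin{equation}\label{eq:G}
\cc_k\Omega=G_k\Omega,\qquad G_k=(P_kQ)^{-1}QP_k\in\mathrm{SL}_2(\C(x,y)).
\end{equation}
Now $2-\tr G_k=\det(G_k-I)=\det(QP_k-P_kQ)/\det(P_kQ)$, and
$$
E_1E_2-E_2E_1=\begin{pmatrix}q^2&pq\\-pq&-q^2\end{pmatrix}
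$$
has determinant $q^2(p^2-q^2)=q^2(p-q)$. Hence
\begin{equation}\label{eq:trace}
\tr G_k=2+q^2(q-p)\,\frac{t_k^2\,\tau^2}{(1+pt_k)(1+p\tau)} .
\end{equation}
The factor $q^2(q-p)$ vanishes precisely for $p=1$ and $p=1/2$. If $\zeta^k\neq1$, then $t_k$ and $\tau$ are non-zero functions that tend to zero along the imaginary axis. In that case $\tau$ is non-constant, and so is $\tr G_k$ if $p\neq1/2$.

\subsection{Shapes with $2\nu$ not an integer}
Assume that $p\neq1/2$ and $\zeta^2\neq1$. Then $0$, $t_1$ and $t_2$ are distinct. We work over the algebraic closure $\overline{\mathcal F}$ of $\mathcal F$.

\begin{lemma}\label{lem:dense}
The matrices $G_1$ and $G_2$ have no common eigenvector, and the group $\mathcal G$ that they generate satisfies no law.
\end{lemma}

\begin{proof}
Suppose that $v$ is a common eigenvector. Put $v'=Qv$ and $\ell(v)=pv_1+qv_2$. By \eqref{eq:G}, the polynomial
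$$
\det\bigl[Q(I+tE_1)v,\ (I+tE_1)Qv\bigr]=t\bigl((1+p\tau)\ell(v)v_2-\ell(v')v_2'\bigr)-t^2q\tau\,\ell(v)\ell(v')
$$
vanishes at $t=0,t_1,t_2$, and hence identically. The coefficient of $t^2$ shows that $\ell$ annihilates one of $v$ and $v'$. After scaling, that vector is $v^0=(q,-p)^{\top}$. The coefficient of $t$ then shows that the other vector, $v''=Q^{\pm1}v^0$, satisfies $\ell(v'')v_2''=0$. However, $Q^{\pm1}=I+\eta E_2$, where $\eta=\tau$ or $\eta=-\tau/(1+p\tau)$ is non-constant. So
$$
\ell(v'')=q(q-p)\eta\neq0,\qquad v_2''=-p+(q-p)\eta\neq0,
$$
a contradiction.

Over an algebraically closed field of characteristic zero, a proper algebraic subgroup of $\mathrm{SL}_2$ is finite, or has a common eigenvector, or is conjugate to a group of diagonal and antidiagonal matrices; see Kovacic \cite{kovacic}. The Zariski closure of $\mathcal G$ is not finite, since $\tr G_1$ is non-constant. The second possibility has just been excluded. In the third, $G_1$ and $G_2$ would both be diagonal, since their traces are non-zero, and this is excluded too. So $\mathcal G$ is Zariski dense in $\mathrm{SL}_2(\overline{\mathcal F})$. A law of $\mathcal G$ would hold on its closure, and hence on $\mathrm{SL}_2(\mathbb Z)$, which is impossible.
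\end{proof}

Now suppose that $\omega$ is tame. Then so is $\tilde\omega$, and we may choose a common set $\Sigma$ and a common law for the two functions. Every loop in $\C\setminus\{\pm\mu\}$ is homotopic to one that avoids $\Sigma$. So this law, evaluated at any elements of the group generated by $\cc_1$ and $\cc_2$, fixes $\Omega$. The $\cc_k$ fix the entries of $G_1$ and $G_2$, so a word in $\cc_1,\cc_2$ acts on $\Omega$ as the reversed word in $G_1,G_2$. Hence there is a non-trivial reduced word $w$ with
$$
w(K_1,\dots,K_n)\,\Omega=\Omega\qquad\text{for all }K_1,\dots,K_n\in\mathcal G .
$$
Replacing each $K_i$ by $K^{-1}K_iK$ shows that $w(K_1,\dots,K_n)$ also fixes $K\Omega$ for every $K\in\mathcal G$. These vectors span $\overline{\mathcal F}^{\,2}$, because $\Omega\neq0$ and $\mathcal G$ has no common eigenvector. So $w$ is a law of $\mathcal G$, contradicting Lemma~\ref{lem:dense}. We conclude that $\omega$ is not tame, and by Lemma~\ref{lem:tame} it has no closed form.

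\subsection{Shapes with $2\nu$ an integer}
If $\nu$ is an integer, then by \eqref{eq:cont} $\omega$ is meromorphic on $\C$ and bounded near infinity. So it is rational, as is known from \cite{BV,VA}.

Now let $2\nu$ be odd and $p\neq1/2$. We pass to a difference equation and diagonalise it on a Riemann surface, a technique used in diffraction theory by Antipov and Silvestrov \cite{AS}. Put $s=\mu\sin\varphi$. The strip $|\re\varphi|<\pi/2$ corresponds to the plane slit along $(-\infty,-\mu]$ and $[\mu,\infty)$. Every element of $\mathcal F$ is meromorphic in $\sqrt{\mu+s}$ near $-\mu$ and in $\sqrt{\mu-s}$ near $\mu$. All branches lie in $\mathcal F$, so the elements of $\mathcal F$ become meromorphic functions of $\varphi\in\C$. In particular, $x$ and $y$ are rational functions of $z=\ee^{\ii\varphi/2}$.

The automorphisms $\sa$ and $\ss$ are now the substitutions $\varphi\mapsto-\pi-\varphi$ and $\varphi\mapsto\pi-\varphi$. So $\cc_1=(\sa\ss)^2$ is a translation by $\pm4\pi$, and
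$$
\Omega(\varphi+4\pi)=G(z)\,\Omega(\varphi),\qquad G=G_1^{\pm1}.
$$
As $z$ tends to $0$ or $\infty$, the matrices $P_1$, $Q$ and $G$ tend to $I$. We saw that $\Omega$ is bounded for large $|s|$ in the slit plane. By \eqref{eq:PQ}, it is therefore bounded for large $|\operatorname{Im}\varphi|$ in every vertical strip.

By \eqref{eq:trace}, $G$ has two distinct eigenvalues. Let $\Lambda$ be one of them, and let $\mathcal R$ be the compact Riemann surface of the algebraic function $\Lambda(z)$. Choose a left eigenvector $l$ whose entries are meromorphic on $\mathcal R$. The function $\Phi=l\,\Omega$ is multiplied by $\Lambda^k$ when $\varphi$ increases by $4\pi k$. Suppose that $\Phi\neq0$. With primes denoting $\mathrm d/\mathrm d\varphi$, the function
$$
\Psi=\frac{\Phi'}{\Phi}-\frac{\varphi}{4\pi}\,\frac{\Lambda'}{\Lambda}
$$
is then single-valued and meromorphic on $\mathcal R$, except possibly at the points above $z=0$ and $z=\infty$.

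At such a point $\Lambda=1$, so $\log\Lambda$ has an analytic branch that vanishes there. The function $\Phi\exp(-\frac{\varphi}{4\pi}\log\Lambda)$ is single-valued near the point. It grows at most like a power of the local parameter, so it is meromorphic there. Its logarithmic derivative is $\Psi-\frac1{4\pi}\log\Lambda$, and hence $\Psi$ is meromorphic at the point as well. Thus $\Psi$ is an algebraic function of $z$, and
$$
\Phi=\exp\int\Bigl(\Psi+\frac{\varphi}{4\pi}\,\frac{\Lambda'}{\Lambda}\Bigr)\dd\varphi
$$
belongs to $\mathcal C$. This is trivially so if $\Phi=0$. The two eigenvalues give two independent linear forms in $\omega$ and $\tilde\omega$. Solving for $\omega$ and substituting $\varphi=\arcsin(s/\mu)$ shows that $\omega\in\mathcal C$.

Finally, for $p=1/2$ and every $\nu$, formula \eqref{eq:PK} is a closed form. For $p=1$, so is the Pollaczek--Khinchine formula. This completes the classification.

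\begin{theorem}\label{th:gamma}
Let $A$ be exponential and let $B$ have a gamma distribution with shape $\nu>0$. Let $0\leqslant p\leqslant1$, and assume that $\e[B]<\e[A]$ if $p=1$. Then $\omega$ has a closed form if and only if $p\in\{1/2,1\}$ or $2\nu$ is an integer.

In particular, for $p\notin\{1/2,1\}$ no formula built from $\beta$, rational functions and the exponential function by finitely many of the operations {\rm(C1)--(C6)} gives $\omega$ throughout the M/G case, even if its constants are allowed to depend on $B$.
\end{theorem}

\begin{remark}
The negative part of the proof shows that $\omega$ is not tame. So it remains true if every function meromorphic on $\C$, such as Euler's gamma function or an elliptic function, is admitted as a building block. Of $A$, that part uses only that $\alpha$ is meromorphic on $\C$ and that $\p[A>0]>0$. It therefore applies also to phase-type and to deterministic interarrival times.
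\end{remark}

\begin{remark}
Theorem~\ref{th:gamma} concerns the transform and the class $\mathcal C$. It does not exclude infinite series, or parameter integrals other than those in (C6). For $\nu=1/3$, say, Corollary~\ref{cor:cm} gives a rapidly convergent series for a transform that has no closed form. We have not classified the distributions outside the gamma family that admit a closed form.
\end{remark}

\subsection*{The cases $p=0$ and $p=1$}
For $p=0$, Theorem~\ref{th:gamma} shows that the generalised Wiener--Hopf equation of the alternating service model \cite{vlasiou} has, in general, no solution whose transform lies in $\mathcal C$. For $p=1$, the term $\tilde\omega$ disappears from \eqref{eq:WH}. The matrices $P_k$ and $Q$ are then diagonal and commute, in agreement with the fact that one scalar factorisation solves the classical queue.

\end{document}
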